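\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}

\title[Density and surjectivity: an elementary proof]
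{An elementary proof of the density and surjectivity of
$\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of two theorems of Detcherry, Godfard and
Santharoubane. At a prime level $p\geq 5$, in genus at least $3$ and for arbitrary
colors, the $\SO(3)$-quantum representations of mapping class groups have dense
image, and their reductions modulo maximal ideals prime to $p$ are onto
$\PSL_d$ or $\PSU_d$. We construct a small special unitary group inside the image
and enlarge it one pair of pants at a time. The proof uses no classification of
simple groups or of their representations, and no computer calculation. It also
applies to all colorings in genus $2$, and to many in genus $1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quantum representations of mapping class groups and their images}
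Let $\Sigma_{g,n}^b$ be the compact connected oriented surface of genus $g$ with
$n$ marked points and $b$ boundary components. We omit $n$ or $b$ when it is zero.
The pure mapping class group $\PMod(\Sigma_{g,n})$ consists of the isotopy classes
of orientation-preserving diffeomorphisms that fix each marked point. It is
generated by Dehn twists.

Fix a prime $p\geq 5$ and a primitive $p$-th root of unity $\zeta$, and let
$\Lambda=\{0,2,\dots,p-3\}$ be the set of colors. To a coloring $\ul\in\Lambda^n$
of the marked points, the $\SO(3)$-TQFT associates a free module $V_{g,\ul}$, of
rank $d$ say, and a representation
\[
\rho_{g,\ul}\colon \PMod(\Sigma_{g,n})\longrightarrow \PGL_d(\Z[\zeta,1/p]).
\]
It preserves a Hermitian form, and we embed $\Z[\zeta]$ in $\C$ so that this form
is definite. For a maximal ideal $J\subset\Z[\zeta]$ prime to $p$, we write
$\rho_{J,g,\ul}$ for the reduction of $\rho_{g,\ul}$ modulo $J$.

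Density of the image was proved by Freedman, Larsen and Wang \cite{FLW} for $p=5$,
and by Larsen and Wang \cite{LW} for closed surfaces of genus at least $2$. Funar
\cite{Fun} and Masbaum and Reid \cite{MR} combined the latter result with strong
approximation to determine the image modulo almost every $J$. Recently, Detcherry,
Godfard and Santharoubane \cite[Theorems 1.2 and 1.3]{DGS} proved density, and
surjectivity modulo every $J$ prime to $p$, for all $g\geq 3$ and all $\ul$.

Their method is to show that the image (or its closure) is a simple group, and then
to identify that group by elimination. It relies on the classifications of
weight-multiplicity-free representations by Howe and by Zalesskii and Suprunenko,
on the classification of finite simple groups and their Schur multipliers, and on
the Seitz-Zalesskii bounds for degrees of representations. The prime $p=5$ needs a
separate proof, which uses tables of maximal subgroups and computer calculations.

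\subsection{Density and surjectivity of $\SO(3)$-quantum representations}
We give a direct proof of the following two theorems. For $g\geq 3$, they are the
main results of \cite{DGS}.

\begin{theorem}\label{thm:density}
Let $p\geq 5$ be a prime, $g\geq 2$, $n\geq 0$ and $\ul\in\Lambda^n$. Then the
image of $\rho_{g,\ul}$ is dense in $\PSU_d$.
\end{theorem}

\begin{theorem}\label{thm:surj}
Let $p$, $g$, $n$ and $\ul$ be as above, let $J\subset\Z[\zeta]$ be a maximal ideal
prime to $p$, and set $F=\Z[\zeta]/J$. The image of $\rho_{J,g,\ul}$ contains
$\PSL_d(F)$ if $F$ has odd degree over its prime field, and $\PSU_d(F)$ if this
degree is even. The inclusion is an equality whenever $(g,p)\neq(2,5)$.
\end{theorem}

Here $\PSU_d(F)$ is the unitary group with entries in $F$. For $g=2$ and $p\geq7$,
density is proved in \cite{DGS} under the condition $V_{0,\ul}\neq0$, and
surjectivity is left open. Density is also proved there in some genus $1$ cases.
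The next theorem contains these, so that every case of \cite[Theorem 5.1]{DGS} is
recovered. Let $i_0$ be the even number among $\frac{p-3}{2}$ and $\frac{p-1}{2}$.

\begin{theorem}\label{thm:genusone}
Both theorems hold for $g=1$ if $\ul$ can be partitioned into two tuples $\ul^1$
and $\ul^2$ with $V_{0,(\ul^1,i_0)}\neq0$ and $V_{0,(\ul^2,i_0)}\neq 0$.
\end{theorem}

Let us describe the proof. We work modulo $J$, as density follows from
surjectivity in a few lines. The module of a subsurface splits into blocks, one
for each coloring of its boundary, and the difficulty is to find elements that act
on a single block. There are three steps.
\begin{enumerate}
\item On a one-holed torus, the image in the largest block is $\PSL_2(\F_p)$. The
other blocks are too small to involve this group. Hence some element acts as a
Dehn twist on the largest block and trivially on the others.
\item On an adjacent four-holed sphere, this element is a complex reflection. With
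one Dehn twist, it generates the special unitary group of the largest block, which
is separated from the other blocks by the same argument as in (1).
\item We add pairs of pants one at a time. An irreducible primitive group that
contains the special unitary group of a subspace of dimension at least $3$
contains that of the whole space, and commutators confine it to one block.
\end{enumerate}
The only classification used for Theorems \ref{thm:density} and \ref{thm:surj} is
Dickson's list of the finite subgroups of $\PGL_2$. No result of \cite{DGS} is used.

Several ingredients come from earlier work. The genus $1$ image was identified in
\cite{LW}. Our proof of irreducibility is that of Roberts \cite{Rob} and of Koberda
and Santharoubane \cite{KS}; that it survives reduction modulo $J$ was observed in
\cite{DGS}, from which we also take the use of the color $i_0$. Ruling out
imprimitivity by the spectrum of a twist goes back to \cite{FLW}. Inductions on
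the number of strands or on the surface appear in \cite{AA,Kup,KM,BM} and, for
$p=5$, in \cite[\S7]{DGS}. Imposing several conditions at once by commutators is
Barrington's device \cite{Bar}. Lemma \ref{lem:isolate} is an easy relative of a
theorem of Feit and Tits \cite{FT}. Proposition \ref{prop:spread} belongs to the
classical theory of groups generated by transvections \cite{McL,Kan}, and we prove
it from scratch. Steps (1) and (2), which start the induction at every prime
level, appear to be new.

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls what we need about the TQFT and about finite
unitary groups. Section \ref{sec:groups} contains three results of group theory.
Steps (1) and (2) are carried out in Section \ref{sec:torus}. In Section
\ref{sec:end}, we carry out step (3) and prove Theorems \ref{thm:density} and
\ref{thm:surj}. Section \ref{sec:genusone}, which is not used elsewhere, treats
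genus $1$.

\section{Preliminaries on $\SO(3)$-WRT quantum representations}\label{sec:prelim}

\subsection{Blocks and twist operators}
Set
\[
m=|\Lambda|=\frac{p-1}{2},\qquad \Or=\Z[\zeta,1/p],\qquad
[j]=\frac{\zeta^{2j}-\zeta^{-2j}}{\zeta^2-\zeta^{-2}}.
\]
If $p\nmid j$, then $1\pm\zeta^j$ and $[j]$ are units of $\Or$. A triple
$(a,b,c)\in\Lambda^3$ is \emph{admissible} if
\[
|a-b|\leq c\leq\min(a+b,\,2p-4-a-b).
\]
In particular, $(i_0,i_0,c)$ is admissible for every $c\in\Lambda$, and $(a,a,p-3)$
is admissible only for $a=i_0$.

Let $S$ be a connected surface whose marked points carry fixed colors. For a
coloring $c$ of its boundary components, let $V(S,c)$ be the TQFT module of the
surface obtained by capping each of them with a disk containing a point of that
color. We call the modules $V(S,c)$ the \emph{blocks} of $V(S)=\bigoplus_cV(S,c)$.
Thus $V(\Sigma_{g,n})=V_{g,\ul}$. We use the following standard facts; see
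\cite[\S\S1 and 4]{BHMV} for the first two.\footnote{The theory of \cite{BHMV},
with $A=-\zeta$, is defined over a ring that is free over $\Or$. As usual, we work
with the $\Or$-span of the graph basis, and rescale the form by a constant so that
it takes values in $\Or$; see \cite{Gil}.}

\smallskip
\noindent\textbf{(Q1)} Each block is a free $\Or$-module with a unimodular
Hermitian form $h$. The module of a sphere with three points has rank $1$ if their
colors are admissible, and is zero otherwise. Points of color $0$ may be erased. A
simple closed curve $\gamma$ splits a block into an orthogonal sum over
$\mu\in\Lambda$. The summand where $\gamma$ has color $\mu$ is the module of the cut
surface with both new boundary components colored $\mu$ (a tensor product if
$\gamma$ separates). These splittings are compatible with each other for disjoint
curves, and respect the forms up to units.

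\smallskip
\noindent\textbf{(Q2)} Let $\tau_\gamma$ act by $\zeta^{(\mu+1)^2}$ on the summand
where $\gamma$ has color $\mu$. This unitary operator lifts the projective action
of the Dehn twist along $\gamma$. The curve operator $Z(\gamma)$ acts on the same
summand by $-\zeta^{2\mu+2}-\zeta^{-2\mu-2}$. Note that $(\mu+1)^2$ runs once over
the non-zero squares modulo $p$.

\smallskip
\noindent\textbf{(Q3)} Let $\gamma$ and $\delta$ be curves meeting twice on a sphere
with four points of color $i_0$. The summand where $\gamma$ has color $0$ is spanned
by $u=\sum_{\mu\in\Lambda}e_\mu$, where $e_\mu$ spans the summand where $\delta$ has
color $\mu$. After rescaling $h$,
\[
h(e_\mu,e_\mu)=[\mu+1]\quad\text{and}\quad h(u,u)=[i_0+1]^2.
\]
This is the fusion formula \cite{KL}: $u$ is the identity of $i_0\otimes i_0$, the
$e_\mu$ are its minimal idempotents, and $h$ is the trace form.

\smallskip
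\noindent\textbf{(Q4)} The projective action of $\SL_2(\Z)$ on the module of the
closed torus factors through $\PSL_2(\F_p)$. Indeed, it is the odd part of the Weil
representation \cite[Theorem 1]{LW}.

\begin{lemma}\label{lem:irred}
The operators $\tau_\gamma$, for $\gamma\subset S$, generate $\End_\Or V(S,c)$ as an
$\Or$-algebra.
\end{lemma}

\begin{proof}
We follow \cite[Proposition 3.2]{KS}. Let $\Sigma$ be the capped surface, with a
point of color $0$ added if it has no marked point. Let $\widehat\Sigma$ be the
complement of small disks around the marked points. Then $\widehat\Sigma\times[0,1]$
is a handlebody bounded by the double $D$ of $\widehat\Sigma$, so the banded links
in it span $V(D)$ \cite[Proposition 1.9]{BHMV}. Cutting $D$ along
$\partial\widehat\Sigma$ exhibits $V(-\Sigma)\otimes V(\Sigma)=\End V(\Sigma)$ as a
summand of $V(D)$. Up to a unit, the component of a link in this summand is the
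operator that it defines on $V(\Sigma)$. By the Kauffman relations, the
$Z(\gamma)$ therefore generate $\End V(\Sigma)$. Finally, $Z(\gamma)$ is a
polynomial in $\tau_\gamma$ over $\Or$, since the differences of the numbers
$\zeta^{(\mu+1)^2}$ are units.
\end{proof}

\subsection{Quantum representations modulo ideals}\label{sec:modJ}
Fix a maximal ideal $J$ of $\Or$, and let $\ell\neq p$ be the characteristic of
$F=\Or/J$. To treat the linear and unitary cases together, we use the ring
\[
E=\Or/(J\cap\overline J)
\]
with the involution induced by complex conjugation. Let $k$ be its fixed field. If
$[F:\F_\ell]$ is even, then $\overline J=J$ and $E=F$ is a quadratic extension of
$k$. Otherwise $E\simeq F\times F$, the involution exchanges the factors, and
$k\simeq F$. In both cases, for every $e$ prime to $p$,
\begin{equation}\label{eq:fields}
k=\F_\ell[\zeta^e+\zeta^{-e}]\quad\text{and}\quad E=k\oplus k\zeta^e.
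\end{equation}
As $p$ divides $|k|\pm1$, we have $|k|\geq4$.

A \emph{Hermitian space} is a free $E$-module $V$ of finite rank $d$ with a
unimodular Hermitian form $h$, linear in the first variable. The group $\U(V)$ acts
faithfully on $V_F=V\otimes_EF$. If $E=F$, then $\SU(V)=\SU_d(F)$. If
$E=F\times F$, then $V=V_F\oplus V_F^*$ and $\SU(V)=\SL_d(F)$. For a Hermitian
subspace $W\subset V$, \emph{we regard $\SU(W)$ as a subgroup of $\SU(V)$ acting
trivially on $W^\perp$.}

We recall some textbook facts \cite{Tay}. Hermitian spaces of the same rank are
isometric. For $d=2$, we have $\SU(V)\simeq\SL_2(k)$ and $\PU(V)\simeq\PGL_2(k)$.
For $d\geq2$, as $|k|\geq4$, the group $\SU(V)$ is perfect and generated by
transvections, and $\PSU(V)$ is simple. So a subgroup of $\SU(V)$ is the whole group
if it maps onto $\PSU(V)$, or if it is normal and not central.

\emph{From now on, all TQFT modules are tensored with $E$, unless stated otherwise.}
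Let $\Gamma(S)\subset\U(V(S))$ be the group generated by the $\tau_\gamma$. It
preserves each block $Y$, and is irreducible on $Y_F$ by Lemma \ref{lem:irred}. An
inclusion $S\subset S'$ induces a morphism $\Gamma(S)\to\Gamma(S')$ by (Q1). The
image of $\rho_{J,g,\ul}$ is the projective image of $\Gamma(\Sigma_{g,n})$.

\begin{definition}
A block $Y$ of $V(S)$ is \emph{full} if it has rank at least $3$ and
$\SU(Y)\subset\Gamma(S)$. We write $W(S)$ for the block in which all boundary
components have color $i_0$.
\end{definition}

By our convention, the copy of $\SU(Y)$ in this definition acts trivially on all
other blocks.

\section{Three results on finite linear groups}\label{sec:groups}

\subsection{Separating a simple quotient from small representations}

\begin{lemma}\label{lem:isolate}
Let a finite group $G$ act on $F$-vector spaces $Y_1,\dots,Y_t$ of dimensions less
than $m$, and let $K$ be the kernel of the action on their sum. Let
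$\varphi\colon G\to L$ be a surjection onto a simple group that contains a copy of
$\PSL_2(\F_p)$. Then $\varphi(K)=L$.
\end{lemma}

\begin{proof}
Otherwise $\varphi(K)=1$, and we may assume that $K=1$. The Borel subgroup of
$\PSL_2(\F_p)$ is $\Z/p\rtimes\Z/m$, where a generator of $\Z/m$ acts by some
$r\in\F_p^\times$ of order $m$. Let $P$ be a Sylow $p$-subgroup of
$\varphi^{-1}(\Z/p)$. By the Frattini argument, some $b\in G$ normalizes $P$ and acts
on its quotient $\Z/p$ as $r$.

Since $\ell\neq p$ and $\dim Y_i<p$, each $Y_i\otimes\overline F$ is a sum of
one-dimensional characters of $P$. In particular, $P$ is abelian. The element $b$
permutes the characters occurring in $Y_i$, in cycles of length less than $m$. So
the endomorphism $\prod_{j=1}^{m-1}(b^j-1)$ of $P$ has image in the kernel of all
these characters, and is therefore zero. But it acts on $\Z/p$ as
$\prod_{j=1}^{m-1}(r^j-1)\neq0$, a contradiction.
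\end{proof}

\subsection{Groups acting on a plane}
Dickson's theorem \cite[Chapter XII]{Dic} says that a finite subgroup of
$\PGL_2(\overline{\F}_\ell)$ fixes a point of the projective line, or is dihedral,
or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(k')$ or
$\PGL_2(k')$ for a finite subfield $k'\subset\overline{\F}_\ell$.

\begin{lemma}\label{lem:plane}
Let $H$ be a Hermitian space of rank $2$, and let $G\subset\U(H)$ be generated by two
elements of order $p$ with no common eigenvector in $H_F$. Then $\SU(H)\subset G$,
unless $p=5$, $\ell\neq2$ and the projective image of $G$ is $A_5$.
\end{lemma}

\begin{proof}
The two generators are diagonalizable over $F$ and not scalar. So the projective
image $\overline G\subset\PGL_2(k)$ is non-abelian, has no fixed point, and is
generated by elements of order $p\geq5$. This leaves $A_5$ with $p=5$, $\PSL_2(k')$
and $\PGL_2(k')$. In the last two cases, $k'$ contains the value
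$2+\zeta^e+\zeta^{-e}$ of $\tr^2/\det$ on a generator, so $k\subset k'$ by
\eqref{eq:fields}. Then $\overline G$ has index at most $2$ in $\PGL_2(k)$, and so
contains $\PSL_2(k)$. The same holds for $A_5$ when $p=5$ and $\ell=2$, since then
$k=\F_4$. Hence $[G,G]$ maps onto $\PSU(H)$, and equals $\SU(H)$.
\end{proof}

\subsection{Irreducible groups containing a special unitary group}

\begin{proposition}\label{prop:spread}
Let $V$ be a Hermitian space, and let $G\subset\U(V)$ be irreducible on $V_F$ and
generated by elements $t$ with $t^p=1$ and fewer than $p$ distinct eigenvalues on
$V_F$. Assume that $\SU(W)\subset G$, where $W$ is a Hermitian subspace such that
\begin{enumerate}
\item[(a)] $W$ has rank at least $3$, or
\item[(b)] $W$ has rank $2$, and some element of $G$ acts on $W$ and on $W^\perp$ by
two different powers of $\zeta$.
\end{enumerate}
Then the normal closure of $\SU(W)$ in $G$ is $\SU(V)$.
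\end{proposition}

\begin{proof}
It suffices to prove that $\SU(V)\subset G$. Set $\epsilon=\zeta-\zeta^{-1}$, a unit
such that $k\epsilon$ is the set of elements of $E$ of trace zero. A
\emph{root vector} is a vector $v$ with $h(v,v)=0$ such that $h(\cdot,v)$ takes the
value $1$. It defines a group of transvections
\[
T_v=\{\,y\mapsto y+t\epsilon\,h(y,v)v\mid t\in k\,\},
\]
and every transvection of $\SU(V)$ lies in some $T_v$. Two root vectors $u$ and $v$
are \emph{opposite} if $h(u,v)$ is a unit. In that case $T_u$ and $T_v$ are the two
elementary subgroups of $\SU(Eu+Ev)\simeq\SL_2(k)$, so they generate it.

Call $u$ a \emph{center} if $T_u\subset G$. The set of centers is stable under $G$
and $E^\times$, and we must show that it contains all root vectors. Fix root vectors
$v,v'\in W$ with $h(v',v)=1$, and let $H=Ev+Ev'$. Both $v$ and $v'$ are centers.

\begin{claim}[1]
The centers opposite to $v$ span $V$.
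\end{claim}

Let $N$ be the normal subgroup of $G$ generated by the $T_u$, for $u$ a center. By
Clifford's theorem, $V_F$ is a sum of isotypic components for $N$, which $G$
permutes transitively. A generator of $G$ that permuted them non-trivially would
have a $p$-cycle, and hence a minimal polynomial of degree $p$. So there is only one
component. As $N$ contains a transvection, its multiplicity is $1$. Thus $N$ is
irreducible on $V_F$, and on its dual.

Let $D$ be the $E$-span of the centers opposite to $v$. It contains $v'$, so it is
enough to show that $D$ is stable under $N$. Let $u$ and $u'$ be centers, with $u'$
opposite to $v$. The vectors $u'+t\epsilon\,h(u',u)u$, for $t\in k$, are centers.
Their pairing with $v$ is an affine function of $t$ which is a unit at $t=0$, so it
is a unit for all but at most two values of $t$. As $|k|\geq4$, one of these vectors
with $t\neq0$ lies in $D$. Hence $h(u',u)u\in D$ and $T_uu'\subset D$. This proves
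Claim (1).

Now let $Q$ be the group of the isometries
\[
v\mapsto v,\qquad v'\mapsto v'+y+\alpha v,\qquad
z\mapsto z-h(z,y)v\quad(z\in H^\perp),
\]
where $y\in H^\perp$ and $\alpha+\overline\alpha=-h(y,y)$. Every root vector opposite
to $v$ is a unit multiple of $qv'$ for some $q\in Q$. The map $\pi\colon q\mapsto y$
is a morphism from $Q$ onto $H^\perp$ with kernel $T_v$. If $r\in\U(V)$ satisfies
$rv=av$ and $rv'=\overline a^{\,-1}v'$, then
\begin{equation}\label{eq:conj}
\pi(rqr^{-1})=\overline a\,r\,\pi(q).
\end{equation}

\begin{claim}[2]
The group $G$ contains $Q$.
\end{claim}

Let $C=\pi(G\cap Q)$. For $a\in k^\times$, let $r_a\in\SU(H)\subset G$ multiply $v$ by
$a$ and $v'$ by $a^{-1}$. By \eqref{eq:conj} for $r_a$, the additive group $C$ is a
$k$-subspace. If $qv'$ is a center, then $G$ contains
$\langle T_v,T_{qv'}\rangle=q\,\SU(H)\,q^{-1}$, and hence contains
$qr_aq^{-1}r_a^{-1}\in Q$. The image of this element under $\pi$ is $(1-a)\pi(q)$, so
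$\pi(q)\in C$. By Claim (1), $C$ spans $H^\perp$ over $E$.

It remains to see that $C$ is an $E$-module. As $\SU(W)\subset G$, it contains
$W\cap H^\perp$, so $C=(W\cap H^\perp)\oplus(C\cap W^\perp)$. Moreover, some $r\in G$
acts on $H$ and on $W^\perp$ by different powers of $\zeta$. In case (b), this is
the hypothesis. In case (a), take $r=\mathrm{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)$
in $\SU(W)$, in an orthogonal basis that starts with a basis of $H$. By
\eqref{eq:conj}, $C\cap W^\perp$ is stable under some $\zeta^e\neq1$, and hence under
$E$ by \eqref{eq:fields}. So $C=H^\perp$, and Claim (2) follows since $T_v\subset G$.

Let $\Omega=E^\times Gv$. It consists of centers, and contains $v'$. By Claim (2), it
contains every root vector opposite to $v$, hence every root vector opposite to an
element of $\Omega$. Finally, let $w$ be any root vector. Choose $z$ with $h(z,v)=1$
and $h(z,w)$ a unit. Then $z+\alpha v$ is a root vector opposite to $v$ for all
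$\alpha$ in a coset of $k\epsilon$, and it is opposite to $w$ for all but at most two
of these $\alpha$. So $w\in\Omega$.
\end{proof}

By Lemma \ref{lem:irred} and (Q2), the restriction of $\Gamma(S)$ to any non-zero
block satisfies the first sentence of the proposition.

\section{The two-holed torus}\label{sec:torus}

The goal of this section is the base case of the induction.

\begin{proposition}\label{prop:base}
The block $W(\Sigma_1^2)$ is full.
\end{proposition}

\subsection{A Dehn twist acting on a single block}
Let $\alpha$ be a non-separating curve in $\Sigma_1^1$. The rank of
$V(\Sigma_1^1,\mu)$ is the number of admissible triples $(a,a,\mu)$, namely
$m-\mu/2$. By (Q4), the projective image of $\Gamma(\Sigma_1^1)$ on $V(\Sigma_1^1,0)$
is a quotient of the simple group $\PSL_2(\F_p)$. As $\tau_\alpha$ is not scalar,
this image is $\PSL_2(\F_p)$. In particular,
\begin{equation}\label{eq:weil}
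\text{$\PSU(X)$ contains $\PSL_2(\F_p)$ for every Hermitian space $X$ of rank $m$.}
\end{equation}

\begin{lemma}\label{lem:x}
Some $x\in\Gamma(\Sigma_1^1)$ acts as $\tau_\alpha$ on $V(\Sigma_1^1,0)$, and trivially
on the other blocks.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:isolate}, the elements acting trivially on the other blocks map
onto $\PSL_2(\F_p)$. A unipotent element of this group is conjugate to its fourth
power. So some $w$, trivial on the other blocks, satisfies
$w\tau_\alpha w^{-1}=\omega\tau_\alpha^4$ on $V(\Sigma_1^1,0)_F$ for a scalar $\omega$.
There, both $\tau_\alpha$ and $\tau_\alpha^4$ have spectrum
$\{\zeta^{j^2}\mid j\in\F_p^\times\}$. This is a proper subset of the $p$-th roots of
unity, so it is stable under $\omega$ only if $\omega=1$. Thus
$w\tau_\alpha w^{-1}\tau_\alpha^{-1}$ acts as $\tau_\alpha^3$ on $V(\Sigma_1^1,0)$ and
trivially on the other blocks. As $p\neq3$, a power of this element is as required.
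\end{proof}

\subsection{A reflection group on the four-holed sphere}
Embed $\Sigma_1^1$ in $\Sigma_1^2$, with boundary curve $\gamma$, and view $x$ in
$\Gamma(\Sigma_1^2)$. Cutting along $\alpha$ gives a four-holed sphere and a
decomposition
\[
V(\Sigma_1^2)=\bigoplus_{a,b,c\in\Lambda}X(a,b,c),
\]
where $a$ is the color of $\alpha$, and $b,c$ are the boundary colors. The rank of
$X(a,b,c)$ is the number of colors $\mu$ of $\gamma$ such that $(a,a,\mu)$ and
$(b,c,\mu)$ are admissible. Considering $\mu=0$ and $\mu=p-3$, we see that
\[
X=X(i_0,i_0,i_0)
\]
has rank $m$, and that all the other summands have smaller rank.

Let $\delta$ be a curve in the four-holed sphere meeting $\gamma$ twice, and set
$\tau=\tau_\delta$. The group $R=\langle x,\tau\rangle$ preserves each $X(a,b,c)$. In
the notation of (Q3), $x$ acts on $X$ as a reflection of order $p$: it multiplies
$u$ by $\zeta^{(i_0+1)^2}$, and fixes $u^\perp$.

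\begin{lemma}\label{lem:reflection}
The restriction of $R$ to $X$ contains $\SU(X)$.
\end{lemma}

\begin{proof}
In this proof, all operators are restricted to $X$. First, $R$ is irreducible on
$X_F$. Indeed, $\tau$ has distinct eigenvalues, so a non-zero invariant subspace
contains some $e_\mu$. It then contains $(x-1)e_\mu$, a non-zero multiple of $u$, and
therefore all the components $e_\nu$ of $u$.

Set $s=\zeta+\zeta^{-1}$. As $2(i_0+1)\equiv\pm1\pmod p$, we have $h(u,u)=s^{-2}$. A
telescoping sum gives
\[
h(\tau u,u)=\sum_{\mu\in\Lambda}[\mu+1]\zeta^{(\mu+1)^2}
=\sum_{\mu\in\Lambda}\frac{\zeta^{(\mu+2)^2}-\zeta^{\mu^2}}{\zeta(\zeta^2-\zeta^{-2})}
=\frac{1}{s(1+\zeta)}.
\]
Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $Eu$ and $E\tau u$, and set
$\kappa=\tr(\Pi\Pi')$. Then
\[
\kappa=\frac{h(\tau u,u)h(u,\tau u)}{h(u,u)^2}=\frac{s^2}{2+s}
\quad\text{and}\quad
1-\kappa=\frac{(2-s)(1+s)}{2+s}.
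\]
Both are units, since $2\pm s=(1\pm\zeta)(1\pm\zeta^{-1})$ and
$1+s=\zeta^{-1}(1-\zeta^3)/(1-\zeta)$. Hence $H=Eu+E\tau u$ is a Hermitian subspace of
rank $2$. The reflections $x$ and $x'=\tau x\tau^{-1}$ act trivially on $H^\perp$.
They have no common eigenvector in $H_F$, as that would force $\kappa\in\{0,1\}$.

\textbf{Case 1:} $p\geq7$. By Lemma \ref{lem:plane}, $R$ contains $\SU(H)$. As $\det x$
is a non-trivial power of $\zeta$, the group $\langle x\rangle\SU(H)$ contains the
element acting by $\zeta$ on $H$ and trivially on $H^\perp$. Proposition
\ref{prop:spread}(b) applies.

\textbf{Case 2:} $p=5$. Then $H=X$. By Lemma \ref{lem:plane}, we need only show that
$\ell=2$ if the projective image of $R$ is $A_5$. We have $s^2+s=1$ and $\kappa=s^4$,
while the projection $\Pi_0$ onto $Ee_0$ satisfies $\tr(\Pi\Pi_0)=s^2$. The group
$A_5$ is doubly transitive on its six subgroups of order $5$. So one of its elements
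preserves the pair of eigenlines of $x$, and takes the pair of eigenlines of $x'$
to that of $\tau$. Hence $s^4$ is equal in $F$ to $s^2$ or to $1-s^2=s$. Since
$s^2-1=-s$ and $s^3-1=-2s^2$, this forces $\ell=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
By Lemma \ref{lem:reflection}, $[R,R]$ restricts on $X$ to $\SU(X)$. By
\eqref{eq:weil}, Lemma \ref{lem:isolate} applies to $[R,R]\to\PSU(X)$ and to the other
summands $X(a,b,c)$. So the elements of $[R,R]$ acting trivially on those summands
map onto $\PSU(X)$, hence onto $\SU(X)$. In other words,
$\SU(X)\subset\Gamma(\Sigma_1^2)$.

The block $W=W(\Sigma_1^2)$ contains $X$ and $X(0,i_0,i_0)\neq0$, so its rank is at
least $m+1\geq3$. The normal closure of $\SU(X)$ in $\Gamma(\Sigma_1^2)$ acts
trivially on the other blocks. It restricts on $W$ to $\SU(W)$ by Proposition
\ref{prop:spread}. Indeed, (a) holds if $p\geq7$. If $p=5$, then
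$W=X\oplus X(0,i_0,i_0)$, and (b) holds with the element $\tau_\alpha$.
\end{proof}

\section{End of proof of surjectivity and density}\label{sec:end}

\subsection{Induction on the genus and number of marked points}
Let us call a connected subsurface $S\subset S'$ \emph{large} if $S'$ is obtained from
$S$ by gluing on an annulus, an annulus with one marked point, or a pair of pants.

\begin{lemma}\label{lem:step}
Assume that $S\subset S'$ is large and that $W(S)$ is full. Let $N$ be the normal
closure in $\Gamma(S')$ of the image of $\SU(W(S))$. Then $N$ restricts on $W(S')$ to
$\SU(W(S'))$. If $\beta$ is a boundary component of both $S$ and $S'$, then $N$ acts
trivially on every block in which the color of $\beta$ is not $i_0$.
\end{lemma}

\begin{proof}
When all its boundary components have color $i_0$, the added piece has a module of
rank $1$. By (Q1), $W(S)$ is therefore a summand of $W(S')$, and $\SU(W(S))$ acts
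trivially on its orthogonal complement. The first statement follows from
Proposition \ref{prop:spread}(a). The second holds for $\SU(W(S))$, and hence for $N$
because $\Gamma(S')$ preserves the blocks.
\end{proof}

\begin{proposition}\label{prop:full}
For $g\geq2$, $n\geq0$ and $\ul\in\Lambda^n$, the block $V_{g,\ul}$ of $\Sigma_{g,n}$ is
full.
\end{proposition}

\begin{proof}
Consider the following chain, in which each surface is large in the next:
\[
\Sigma_1^2\subset\Sigma_1^3\subset\Sigma_2^2\subset\Sigma_2^3\subset\dots\subset
\Sigma_{g-1}^2\subset\Sigma_{g-1,1}^2\subset\dots\subset\Sigma_{g-1,n}^2
\subset\Sigma_{g,n}.
\]
We first glue pairs of pants, alternately along one and along two boundary
components. We then glue marked annuli with colors $\lambda_1,\dots,\lambda_n$, each
along one boundary component. The last step joins the two boundary components by
an annulus. We show by induction that $W(S)$ is full for each $S$ in the chain,
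starting from Proposition \ref{prop:base}.

Let $S\subset S'$ be a step other than the last. The two surfaces share a boundary
component. Since diffeomorphisms of $S'$ permute its boundary components
transitively, every boundary component $\beta$ of $S'$ is shared with some large copy
of $S$. Lemma \ref{lem:step} provides a corresponding normal subgroup $N_\beta$ of
$\Gamma(S')$. The intersection of the $N_\beta$ acts trivially on all blocks other
than $W(S')$. It contains their iterated commutator, which restricts on $W(S')$ to
$\SU(W(S'))$ as this group is perfect. So $W(S')$ is full.

At the last step there is only one block, and Lemma \ref{lem:step} suffices.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
By Proposition \ref{prop:full}, the image contains $\PSU(V_{g,\ul})$, which is
$\PSL_d(F)$ or $\PSU_d(F)$ as explained in Section \ref{sec:modJ}. The image lies in
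$\PU(V_{g,\ul})$, so equality holds if the image is perfect. The abelianization of
$\PMod(\Sigma_{g,n})$ is trivial for $g\geq3$, is $\Z/10$ for $g=2$, and is $\Z/12$ for
$g=1$ \cite[\S5]{Kor}. As the image is generated by elements of order $p$, it is
perfect when $(g,p)\neq(2,5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We return to coefficients in $\Or$. Let $\Delta\subset\SL_d(\Or)$ be the commutator
subgroup of the group generated by the $\tau_\gamma$. By Proposition \ref{prop:full},
$\Delta$ maps onto $\SL_d(\Or/J)$ for the infinitely many $J$ of degree one.

Let $f$ be a polynomial over $\Or$ that vanishes on $\Delta$. For any
$y\in\SL_d(\Z)$, the value $f(y)$ lies in all these $J$, so it is zero. Since
$\SL_d(\Z)$ is Zariski dense in $\SL_d(\C)$ and the Zariski closure of $\Delta$ is
defined over $\Q(\zeta)$, the group $\Delta$ is Zariski dense too.

The closure of $\Delta$ in $\SU_d$ is thus an infinite compact group. Its
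complexified Lie algebra is a non-zero subspace of $\mathfrak{sl}_d(\C)$ invariant
under $\Delta$, hence under $\SL_d(\C)$. So it is all of $\mathfrak{sl}_d(\C)$, and
$\Delta$ is dense in $\SU_d$.
\end{proof}

\section{The case $g=1$}\label{sec:genusone}

In genus $1$, the boundary colors must be allowed to move away from $i_0$. To
separate the blocks, we use one more classical fact. For $d\geq3$, the
automorphisms of $\PSL_d(F)$ and $\PSU_d(F)$ are products of inner, diagonal, field
and graph automorphisms \cite{Ste}. In our notation, every automorphism of
$\PSU(V)$ is induced by a bijection of $V$ that is semilinear for a ring
automorphism of $E$.

\begin{lemma}\label{lem:genusone}
Let $S$ have genus $1$, and let $S'$ be obtained from it by gluing an annulus with
one marked point along a boundary component $\gamma$. If a full block $Y$ of $V(S)$
occurs in a block $Y_1$ of $V(S')$, then $Y_1$ is full.
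\end{lemma}

\begin{proof}
Let $\lambda$ be the color of the new point, and let $Y_1,\dots,Y_t$ be the blocks in
which $Y$ occurs. They differ only in the colors $c_1,\dots,c_t$ of the new boundary
component. By Proposition \ref{prop:spread}(a), the normal closure $N$ of $\SU(Y)$ in
$\Gamma(S')$ restricts to $\SU(Y_j)$ on each $Y_j$. It acts trivially on the remaining
blocks. For $j\neq1$, let $K_j$ be the subgroup of $N$ acting on $Y_j$ by scalars. If
no $K_j$ acts on $Y_1$ by scalars, then each $[K_j,K_j]$ is trivial on $Y_j$ and
restricts on $Y_1$ to $\SU(Y_1)$. Intersecting these normal subgroups, as in the proof
of Proposition \ref{prop:full}, shows that $Y_1$ is full.

Suppose then that some $K_j$ acts on $Y_1$ by scalars. We obtain a
$\Gamma(S')$-equivariant isomorphism $\PSU(Y_j)\to\PSU(Y_1)$. The ranks are equal, and
the isomorphism is induced by a bijection $f\colon Y_j\to Y_1$, semilinear for some
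$\phi\in\mathrm{Aut}(E)$. By equivariance, $fyf^{-1}=\omega(y)y$ for all
$y\in\Gamma(S')$, where $\omega$ is a character. It is trivial on the perfect group
$\SU(Y)$, so $f(Y)=Y$, and $\phi$ fixes the characteristic polynomial of
$\mathrm{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)\in\SU(Y)$. Hence $\phi(\zeta)=\zeta$ and
$f$ is linear. As $\tau_\gamma$ acts on both copies of $Y$ by the same scalar,
$\omega(\tau_\gamma)=1$. So $\tau_\gamma$ has the same eigenvalues on $Y_1$ and $Y_j$.

Every block of $V(S)$ is non-zero: take a pants decomposition whose dual graph is a
cycle with legs, and color the cycle by $i_0$. It follows that the same colors $\mu$
make $(c_1,\lambda,\mu)$ and $(c_j,\lambda,\mu)$ admissible. As $c_1\neq c_j$, comparing
the smallest such $\mu$ gives $c_1+c_j=2\lambda$, and comparing the largest gives
$c_1+c_j+2\lambda=2p-4$. So $2\lambda=p-2$, which is absurd.
\end{proof}

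\begin{proof}[Proof of Theorem \ref{thm:genusone}]
Write $\Sigma_{1,n}$ as the union of $\Sigma_1^2$ and two disks with marked points
colored by $\ul^1$ and $\ul^2$. Cut each disk along nested curves into once-marked
annuli and a once-marked disk. By hypothesis, these curves can be colored so that
$\partial\Sigma_1^2$ has color $i_0$ and every piece has a non-zero module. Start from
Proposition \ref{prop:base}, and add the annuli one at a time using Lemma
\ref{lem:genusone}. The last block obtained is $V_{1,\ul}$, which is therefore full.
The two proofs at the end of Section \ref{sec:end} now apply without change.
\end{proof}

\end{document}
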